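\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Torus actions and the Witten genus without modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short proof of Wiemeler's theorem that an almost effective action of a torus of rank greater than \(b_2(M)\) on a string manifold \(M\) forces the Witten genus of \(M\) to vanish.
  The proof rests on the Lefschetz fixed point formula and Liouville's theorem.
  It needs no modular transformations, Jacobi forms or spectral sequences.
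\end{abstract}

\maketitle

\section{Introduction}

In this note we derive a vanishing theorem for the Witten genus directly from the Lefschetz fixed point formula.
Throughout, \(M\) is a closed connected smooth manifold and all actions are smooth.
For string manifolds, the theorem was preceded by two results:
\begin{itemize}
\item Liu \cite{Liu95} proved that the Witten genus is zero if \(b_2(M)=0\) and a circle acts non-trivially.
\item Dessai \cite{Des99} obtained the same conclusion, with no condition on \(b_2(M)\), when \(SU(2)\) acts non-trivially.
\end{itemize}

Wiemeler \cite[Theorem 1.1]{Wie17} extended Liu's result as follows.

\begin{theorem}[Theorem \ref{thm:main}]
\label{thm:intro}
  Suppose that a torus \(T\) acts almost effectively on a \(\text{Spin}\)-manifold \(M\), that \(\rank T>b_2(M)\) and that \(p_1(M)\) is torsion.
  Then the Witten genus of \(M\) is zero.
\end{theorem}

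His proof uses the Serre spectral sequence to find a circle in \(T\) to which a vanishing theorem of Liu \cite{Liu95} and Dessai \cite{Des00} applies.
Most of the work lies in that theorem.
There the fixed point sum is studied as a function of two variables \((z,\tau)\).
One shows that it transforms like a Jacobi form of negative index, that it is holomorphic near \(\R\times\{\im\tau>0\}\), and that \(SL_2(\Z)\) moves every possible pole into this region; see also \cite{Liu96}, \cite{DJ98}.
The other standard way to cancel such poles is the transfer argument of Bott and Taubes \cite{BT89}, developed further in \cite{Ros01}, \cite{AB02} and \cite{Ver20}.
It keeps \(\tau\) fixed, but needs the fixed sets of finite cyclic subgroups and a careful comparison of their orientations.

We use neither of these arguments.
Our main observation is that the fixed point sum of \emph{any} odd function with antiperiod \(\omega\), whose poles on the line \(\R\omega\) are simple and lie in \(\Z\omega\), is holomorphic along that line (Lemma~\ref{lem:line}).
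The function which defines the Witten genus acquires any given primitive lattice vector as an antiperiod when it is multiplied by a suitable Gaussian.
For a suitable Killing field this factor comes out of the sum.
Hence the sum is entire, and Liouville's theorem shows that it is zero.
The only transformation law needed is the shift formula which one reads off from the defining product.
Moreover, the weights may be arbitrary real numbers.
So no circle has to be found, and a computation with differential forms replaces the spectral sequence (Lemma~\ref{lem:field}).

Several ingredients come from earlier work.
The plan of showing that a fixed point sum has no poles and then that it decays is due to Atiyah and Hirzebruch \cite{AH70}.
Cancelling poles by index theory, one rational direction at a time, is Liu's idea, and our Gaussian is the factor which occurs in his modular transformations.
Lemma~\ref{lem:line} is related to the holomorphy statements in \cite{Liu96}, \cite{DJ98} and to the integration of bouquets in \cite{Ver20}.
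Lemma~\ref{lem:field} is a de Rham counterpart of \cite[Lemma 3.1]{Wie17}, based on identities used by Bott \cite{Bot67}.
What is new, as far as we know, is the use of antiperiodicity alone in place of modularity and transfer.

The note has two further sections.
Section~\ref{sec:prelim} fixes notation and states the fixed point formula.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:intro}.

\section{Preliminaries}
\label{sec:prelim}

The Witten genus is zero by definition in odd dimensions.
So let \(M\) be a Riemannian \(\text{Spin}\)-manifold of dimension \(2n\), and let \(\pm\xi_1,\dots,\pm\xi_n\) be the formal roots of \(TM\).
For an odd meromorphic function \(f\) on \(\C\) with at most a simple pole at \(0\) we put
\begin{equation*}
  \varphi_f(M)=\Big\langle\prod_{k=1}^n \xi_kf(\xi_k),[M]\Big\rangle.
\end{equation*}
The Witten genus is \(\varphi_h(M)\), where
\begin{equation}
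  \label{eq:h}
  h(x)=\frac{1}{2\sinh(x/2)}\prod_{k=1}^\infty\frac{(1-q^k)^2}{(1-q^ke^x)(1-q^ke^{-x})}.
\end{equation}
The Taylor coefficients of \(xh(x)\) at \(x=0\) are holomorphic in \(|q|<1\).
Therefore the Witten genus vanishes as a power series if it vanishes for every \(q\in(0,1)\).

Let \(X\neq0\) be a Killing field on \(M\), let \(\mu=\nabla X\) and let \(R\) be the curvature form of \(TM\).
Then \(\nabla\mu=-\iota_XR\) \cite[Chapter VI, Proposition 2.6]{KN63}.
The zero set of \(X\) has finitely many components \(F\), each a closed submanifold of positive codimension.
Along \(F\) the skew endomorphism \(\mu\) is parallel with kernel \(TF\).
So the normal bundle of \(F\) is a sum of parallel complex bundles on which \(\mu\) is multiplication by \(im\), for certain real numbers \(m>0\), the \emph{weights}.
These complex structures and the orientation of \(M\) orient \(F\).
We write \(\pm x_k\) for the formal roots of \(TF\), \(y_j\) for the Chern roots of the normal bundle and \(m_j\) for the weight belonging to \(y_j\).

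The \emph{fixed point sum} of \(f\) is
\begin{equation*}
  L_f(z)=\sum_F\Big\langle\prod_kx_kf(x_k)\prod_jf(y_j+m_jz),[F]\Big\rangle,
\end{equation*}
where we expand in Taylor series in the \(x_k\) and \(y_j\).
An empty sum is zero.
Thus \(L_f\) is a finite linear combination of non-empty products
\begin{equation}
  \label{eq:terms}
  \prod_jf^{(l_j)}(m_jz),\qquad 0\leq l_j\leq n,
\end{equation}
with coefficients which are polynomials in the Taylor coefficients of \(xf(x)\) at \(0\).
In particular \(L_f\) is meromorphic, and \(z\) can be a pole of \(L_f\) only if some \(m_jz\) is a pole of \(f\).

Let \(E\) be a tensor product of exterior powers of \(TM\otimes\C\), and let \(\chi_E\) be the character of the corresponding representation, so that \(\chi_E(\xi_1,\dots,\xi_n)\) is the Chern character of \(E\).
The flow of \(X\) lifts to the \(\text{Spin}\)-structure.
Hence it acts on the kernel and cokernel of the Dirac operator twisted with \(E\).
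Let \(\ind_E(s)\) be the difference of the two traces at time \(s\).
It is a finite sum of exponentials, and so an entire function of \(s\).
All we need from index theory is the index theorem and the Lefschetz fixed point formula.

\begin{theorem}[\cite{AS68}, \cite{AH70}; see also {\cite[Chapters 6 and 8]{BGV92}}]
\label{thm:lefschetz}
  Let \(\hat a(x)=1/(2\sinh(x/2))\). Then
  \[\ind_E(0)=\Big\langle\chi_E(\xi_1,\dots,\xi_n)\prod_k\xi_k\hat a(\xi_k),[M]\Big\rangle,\]
  and for small real \(s\neq0\) and \(z=is\),
  \begin{equation*}
    \ind_E(s)=\sum_F\Big\langle\chi_E(x_k,\,y_j+m_jz)\prod_kx_k\hat a(x_k)\prod_j\hat a(y_j+m_jz),[F]\Big\rangle.
  \end{equation*}
\end{theorem}

\begin{cor}
\label{cor:polynomial}
  If \(g\) is a complex polynomial in \(e^x+e^{-x}\) and \(f=g\hat a\), then \(L_f\) is entire and \(L_f(0)=\varphi_f(M)\).
\end{cor}
\begin{proof}
  The product \(\prod_kg(\xi_k)\) is a symmetric polynomial in the \(e^{\xi_k}+e^{-\xi_k}\).
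  Their elementary symmetric functions are linear combinations of the characters of the exterior powers, because
  \[\sum_ru^r\chi_{\Lambda^r}=\prod_k\big(1+u(e^{\xi_k}+e^{-\xi_k})+u^2\big).\]
  So \(\prod_kg(\xi_k)\) is a linear combination of characters \(\chi_E\), and Theorem~\ref{thm:lefschetz} applies to each of them.
\end{proof}

\section{Killing fields and the Witten genus}
\label{sec:proof}

We need two lemmas.
The first one provides the Killing field.

\begin{lemma}
\label{lem:field}
  Under the assumptions of Theorem~\ref{thm:intro}, give \(M\) a \(T\)-invariant metric.
  Then there are a Killing field \(X\neq0\) and a number \(N\in\R\) such that, for every component \(F\) of the zero set of \(X\),
  \begin{equation}
    \label{eq:N}
    \sum_kx_k^2+\sum_j(y_j+m_jz)^2=Nz^2\quad\text{in }H^*(F;\R)[z].
  \end{equation}
\end{lemma}
\begin{proof}
  The Lie algebra \(\mathfrak t\) of \(T\) is a space of invariant Killing fields of dimension \(\rank T\).
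  For \(X\in\mathfrak t\), the equation \(\nabla\mu=-\iota_XR\) and the Bianchi identity give
  \begin{align*}
    2\,d\tr(\mu R)&=-\iota_X\tr(R^2),& d\tr(\mu^2)&=-2\,\iota_X\tr(\mu R).
  \end{align*}
  Since \(p_1(M)\) is torsion, \(\tr(R^2)=d\beta\), and by averaging we may take \(\beta\) invariant.
  The invariant \(2\)-form
  \[\eta_X=2\tr(\mu R)-\iota_X\beta\]
  is linear in \(X\).
  It is closed, since \(d\eta_X=-\iota_Xd\beta-d\iota_X\beta=0\).
  As \(\dim\mathfrak t>b_2(M)\), there is an \(X\neq0\) with \(\eta_X=d\gamma\), where again we may take \(\gamma\) invariant.
  Then
  \[d\tr(\mu^2)=-\iota_X\eta_X=-\iota_Xd\gamma=d(\gamma(X)).\]
  So \(\tr(\mu^2)-\gamma(X)\) is a constant, which we call \(-2N\).

  Now restrict to \(F\), where \(X=0\).
  There \(\tr(\mu^2)=-2\sum_jm_j^2\), whence \(\sum_jm_j^2=N\).
  The form \(\tr(\mu R)|_F\) represents \(4\pi\sum_jm_jy_j\) and equals \(\frac12d\gamma|_F\), whence \(\sum_jm_jy_j=0\).
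  Finally \(\sum_kx_k^2+\sum_jy_j^2=p_1(M)|_F=0\) in real cohomology.
\end{proof}

The second lemma holds for every Killing field \(X\neq0\) on a \(\text{Spin}\)-manifold.

\begin{lemma}
\label{lem:line}
  Let \(f\) be an odd meromorphic function with \(f(x+\omega)=-f(x)\) for some \(\omega\in\C\setminus\{0\}\).
  Assume that the poles of \(f\) on the line \(\R\omega\) are simple and lie in \(\Z\omega\).
  Then \(L_f\) has no pole on \(\R\omega\), and \(L_f(0)=\varphi_f(M)\).
\end{lemma}
\begin{proof}
  Replacing \(f(x)\) by \(f(cx)\), \(c\neq0\), replaces \(L_f(z)\) by \(L_f(cz)\) and does not change \(\varphi_f(M)\).
  Indeed, on a component \(F\) of dimension \(2d\), scaling all roots by \(c\) multiplies the top degree part by \(c^d\), and the \(d\) factors \(x_k\) absorb this power.
  The same holds on \(M\).
  So we may assume that \(\omega=2\pi i\).

  Then \(g(x)=2\sinh(x/2)f(x)\) is even, has period \(2\pi i\) and has no pole on \(i\R\).
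  Hence, on some strip \(|\re x|<\epsilon\), it is the locally uniform limit of the partial sums
  \[g_r(x)=c_0+\sum_{k=1}^rc_k(e^{kx}+e^{-kx})\]
  of its Fourier series.
  These are polynomials in \(e^x+e^{-x}\).
  Put \(f_r=g_r\hat a\).
  By Corollary~\ref{cor:polynomial}, \(L_{f_r}\) is entire and \(L_{f_r}(0)=\varphi_{f_r}(M)\).

  Let \(S\) be the strip on which \(|\re(mz)|<\epsilon\) for all weights \(m\).
  By \eqref{eq:terms}, \(L_{f_r}\to L_f\) locally uniformly on \(S\) outside the discrete set where some \(mz\) lies in \(2\pi i\Z\).
  The maximum principle, applied to small discs around the excluded points, shows that the \(L_{f_r}\) converge locally uniformly on all of \(S\).
  So \(L_f\) is holomorphic on \(S\), and \(L_f(0)=\lim_r\varphi_{f_r}(M)=\varphi_f(M)\).
\end{proof}

We can now prove the theorem.

\begin{theorem}
\label{thm:main}
  Suppose that a torus \(T\) acts almost effectively on a \(\text{Spin}\)-manifold \(M\), that \(\rank T>b_2(M)\) and that \(p_1(M)\) is torsion.
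  Then the Witten genus \(\varphi_h(M)\) is zero.
\end{theorem}
\begin{proof}
  Take \(X\) and \(N\) from Lemma~\ref{lem:field}, and fix \(q=e^{-t}\) with \(t>0\).
  By \eqref{eq:h}, the function \(h\) is odd, and its poles are simple and form the lattice \(\Lambda=2\pi i\Z+t\Z\).
  We have \(h(x+2\pi i)=-h(x)\), and shifting the index in the product gives \(h(x+t)=-e^{-x-t/2}h(x)\).
  Hence, for integers \(a\) and \(b\),
  \begin{equation}
    \label{eq:shift}
    h(x+2\pi ia+bt)=(-1)^{a+b}e^{-bx-b^2t/2}h(x).
  \end{equation}
  Lemma~\ref{lem:line} with \(\omega=2\pi i\) gives \(L_h(0)=\varphi_h(M)\).
  So it is enough to show that \(L_h=0\).

  We first show that \(L_h\) is entire.
  Since the weights are real, any pole of \(L_h\) lies on a line \(\R\omega\), where \(\omega=2\pi ia+bt\) with \(a\) and \(b\) coprime.
  Put
  \[f(x)=e^{bx^2/(2\omega)}h(x).\]
  By \eqref{eq:shift}, and because \(a\) and \(b\) are not both even,
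  \begin{equation*}
    \frac{f(x+\omega)}{f(x)}=(-1)^{a+b}e^{b\omega/2-b^2t/2}=(-1)^{a+b+ab}=-1.
  \end{equation*}
  Moreover \(\Lambda\cap\R\omega=\Z\omega\).
  So \(L_f\) has no pole on \(\R\omega\), by Lemma~\ref{lem:line}.
  But \eqref{eq:N} gives
  \[L_f(z)=e^{bNz^2/(2\omega)}L_h(z).\]
  Therefore \(L_h\) has no pole on \(\R\omega\) either.

  It remains to estimate \(L_h\).
  Let \(\delta>0\), and let \(w\) have distance at least \(\delta\) from \(\Lambda\).
  Write \(w=x+2\pi ia+bt\) with \(a,b\in\Z\), \(|\re x|\leq t/2\) and \(|\im x|\leq\pi\).
  Then \(x\) lies in a fixed compact set without poles of \(h\).
  Differentiating \eqref{eq:shift}, we get
  \[|h^{(l)}(w)|\leq C(1+|b|)^ne^{(|b|-b^2)t/2},\qquad 0\leq l\leq n,\]
  with \(C\) independent of \(w\).
  The right-hand side is bounded and tends to \(0\) as \(|\re w|\to\infty\).
  Let \(A_\delta\) be the set of those \(z\) for which \(mz\) has distance at least \(\delta\) from \(\Lambda\) for all weights \(m\).
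  By \eqref{eq:terms}, \(L_h\) is bounded on \(A_\delta\) and tends to \(0\) as \(|\re z|\to\infty\) in \(A_\delta\).

  For each weight \(m\) and small \(\epsilon>0\), the set of \(r>0\) for which \(mr\) is within \(\epsilon\) of an integer has density \(2\epsilon\).
  There are finitely many weights.
  So, if \(\epsilon\) is small enough, there are arbitrarily large \(r\) outside all these sets.
  For such \(r\) the boundary of the rectangle
  \[|\re z|\leq tr,\qquad|\im z|\leq2\pi r\]
  lies in \(A_\delta\), where \(\delta=\epsilon\min\{t,2\pi\}\).
  By the maximum principle \(L_h\) is bounded on \(\C\), and by Liouville's theorem it is constant.
  Since \(L_h(tr)\to0\) along these \(r\), the constant is zero.
\end{proof}

\end{document}
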